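\documentclass[11pt]{amsart}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\PP}{{\mathbf P}}

\title[Free automorphisms from three involutions]{Free automorphisms of positive entropy from three involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oguiso's theorem on fixed point free automorphisms of positive entropy of compact K\"ahler surfaces. The examples of Picard number $2$ arise as small deformations of the product of the three involutions of a surface of degree $(2,2,2)$ in $(\PP^1)^3$.
\end{abstract}

\maketitle

\section{Introduction}

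All surfaces in this note are complex, smooth, compact and connected.

Let $g$ be an automorphism of a K\"ahler surface $S$. We call $g$ {\it free} if it fixes no point. By the theorem of Gromov and Yomdin, $g$ has {\it positive entropy} exactly when $g^*\vert H^2(S,\C)$ has an eigenvalue of absolute value $>1$, and we use the term in this sense. A {\it K3 surface} is a surface with trivial canonical bundle and $H^1({\mathcal O})=0$. The Picard number is denoted by $\rho$.

Kawaguchi asked whether an automorphism of a projective surface can be free and of positive entropy at once. Oguiso (\cite{Og}, Theorem (1.2)) answered as follows.

\begin{theorem}\label{main}
(1) If a K\"ahler surface $S$ has a free automorphism of positive entropy, then $S$ is birational to a projective K3 surface with $\rho\ge 2$, namely its minimal model.

(2) Some projective K3 surface with $\rho=2$ has a free automorphism of positive entropy.
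\end{theorem}

Oguiso deduces (1) from Cantat's list of surfaces with an automorphism of positive entropy (\cite{Ca1}), a study of each case, and an extension of Nikulin's projectivity criterion. For (2) he constructs an isometry of a lattice of rank $2$, realizes it by the surjectivity of the period map, Nikulin's lattice theory and the global Torelli theorem, and then counts fixed points by the Lefschetz formula. Festi, Garbagnati, van Geemen and van Luijk (\cite{FGGL}) identified the result with Cayley's automorphism of a determinantal quartic, and found an explicit such quartic with $\rho=2$. Bhargava, Ho and Kumar (\cite{BHK}) gave a simpler proof of freeness, valid for all smooth determinantal quartics. It uses their parametrization of these surfaces by $4\times4\times4$ tensors, and the hyperdeterminant.

Our purpose is to prove both parts with less. In Section 2 we obtain (1) from the Hodge index theorem and the vanishing of the holomorphic Lefschetz number, without Cantat's list or the Enriques--Kodaira classification behind it.

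For (2), the idea is to postpone the condition $\rho=2$. A general surface of degree $(2,2,2)$ in $(\PP^1)^3$ has three involutions, each moving a single coordinate. A fixed point of their product would therefore be fixed by all three, and so would be a singular point (Section 3). Freeness survives small deformations, and a very general one has $\rho=2$ (Section 4). Of the theory of K3 surfaces we need only $b_2=22$ and the {\it local} Torelli theorem. Discriminant groups, the global Torelli theorem, the surjectivity of the period map, Noether--Lefschetz theorems and hyperdeterminants play no role.

The ingredients have the following sources. The use of the Hodge index theorem in Section 2 follows Cantat's method (\cite{Ca1}, \cite{Ca2}). The projectivity argument adapts a familiar one for automorphisms of finite order (cf. \cite{Be}, Proposition 6). The automorphism of Section 3 and its action on cohomology are well known (\cite{Ca2}, \cite{Mc}; see also \cite{HT}, Section 3.2). The principle that a fixed point forces a singularity underlies the argument of \cite{BHK}, and we claim no priority for its elementary instance, Lemma (\ref{free}). Extending an automorphism over a locus in the Kuranishi space is standard (see e.g. \cite{BCS}, Section 4). What this note adds is the observation that these few steps give all of Theorem (\ref{main}).

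\section{K\"ahler surfaces carrying a free automorphism of positive entropy}

This section contains the proof of Theorem (\ref{main}) (1). Throughout it, $g$ is a free automorphism of positive entropy of a K\"ahler surface $S$. We use three textbook facts.

First, the holomorphic Lefschetz number of a free automorphism vanishes (\cite{GH}, Chapter 3, Section 4). After complex conjugation, this reads
\begin{equation}\label{lef}
1-{\rm tr}\, g^*\vert H^0(\Omega^1_S)+{\rm tr}\, g^*\vert H^0(\Omega^2_S)=0 .
\end{equation}

Second, by the Hodge index theorem, the Hermitian form $(x.\overline y)$ is positive definite on $H^{2,0}\oplus H^{0,2}$ and has signature $(1,h^{1,1}-1)$ on $H^{1,1}$ (\cite{BHPV}, Chapter IV). So it is not positive semidefinite on any plane in $H^{1,1}$. That is, for $x,y\in H^{1,1}$,
\begin{equation}\label{hodge}
(x.\overline x)\ge0,\ \ (y.\overline y)\ge 0,\ \ (x.\overline y)=0
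\quad\Longrightarrow\quad x,y \text{ are linearly dependent}.
\end{equation}

Third, if $H^0(\Omega^2_S)\ne0$, then $S$ has a unique minimal model $\pi:S\to\overline S$, automorphisms of $S$ descend to $\overline S$, and $(K_{\overline S}.C)\ge0$ for every curve $C$ (\cite{BHPV}, Chapter III). We identify holomorphic forms on $\overline S$ and on $S$ by $\pi^*$.

\begin{lemma}\label{invariant}
If $c\in H^{1,1}(S,\R)$ satisfies $g^*c=c$ and $(c.c)\ge0$, then $c=0$.
\end{lemma}

\begin{proof}
The isometry $g^*$ is unitary on $H^{2,0}\oplus H^{0,2}$. So it has an eigenvector $v\in H^{1,1}$ with eigenvalue $\lambda$, $\vert\lambda\vert>1$. From $(v.\overline v)=\vert\lambda\vert^2(v.\overline v)$ and $(v.c)=\lambda(v.c)$ we get $(v.\overline v)=(v.c)=0$. By (\ref{hodge}), $c$ is a multiple of $v$. As $\lambda\neq1$, it is zero.
\end{proof}

\begin{lemma}\label{forms}
If $H^0(\Omega^1_S)\neq0$, then there are holomorphic $1$-forms $\alpha$, $\beta$ with
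$$g^*\alpha=a\alpha,\qquad g^*\beta=b\beta,\qquad \vert a\vert>1>\vert b\vert,\qquad \alpha\wedge\beta\neq0 .$$
\end{lemma}

\begin{proof}
For an eigenform $\alpha\ne0$ with eigenvalue $a$, let $c_\alpha\in H^{1,1}(S,\R)$ be the class of $\sqrt{-1}\,\alpha\wedge\overline\alpha$. It is nonzero, since it pairs positively with a K\"ahler class. Also $(c_\alpha.c_\alpha)=0$ and $g^*c_\alpha=\vert a\vert^2c_\alpha$. Hence $\vert a\vert\neq1$ by Lemma (\ref{invariant}).

The product of $\vert a\vert^2$ over all eigenvalues of $g^*\vert H^0(\Omega^1_S)$ is $\vert\det g^*\vert H^1(S,\Z)\vert=1$. So there are eigenforms $\alpha$, $\beta$ with $\vert a\vert>1>\vert b\vert$. The classes $c_\alpha$, $c_\beta$ have different eigenvalues, hence are independent. By (\ref{hodge}), $(c_\alpha.c_\beta)\neq0$, and so $\alpha\wedge\beta\neq0$.
\end{proof}

\begin{lemma}\label{k3}
The minimal model $\overline S$ is a K3 surface, and $g^*=-1$ on $H^0(\Omega^2_S)$.
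\end{lemma}

\begin{proof}
We have $H^0(\Omega^2_S)\neq0$: by (\ref{lef}) if $H^0(\Omega^1_S)=0$, and by Lemma (\ref{forms}) otherwise. Let $D$ be the divisor of any nonzero holomorphic $2$-form on $\overline S$. The class of $\pi^*D$ is $g^*$-invariant and has square $(K_{\overline S}.D)\ge0$, so it vanishes by Lemma (\ref{invariant}). Since $\pi^*D$ is effective and $S$ is K\"ahler, $D=0$. Thus $K_{\overline S}$ is trivial.

Suppose that $H^0(\Omega_S^1)\ne0$, and take $\alpha$, $\beta$ as in Lemma (\ref{forms}). Then $\alpha\wedge\beta$ has no zero on $\overline S$, so $\alpha$, $\beta$ trivialize $\Omega^1_{\overline S}$. Hence they form a basis of $H^0(\Omega^1_S)$, and $\alpha\wedge\beta$ spans $H^0(\Omega^2_S)$. Now (\ref{lef}) becomes $(1-a)(1-b)=0$, which is false. Therefore $H^0(\Omega^1_S)=0$ and $\overline S$ is a K3 surface. The last assertion is then (\ref{lef}).
\end{proof}

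We can now finish the proof of Theorem (\ref{main}) (1). By Lemma (\ref{k3}), $1+g^*$ kills $H^{2,0}\oplus H^{0,2}$, so it defines a linear map
$$1+g^*:H^2(S,\R)\longrightarrow H^{1,1}(S,\R).$$
The preimage of the K\"ahler cone is open, and it contains every K\"ahler class. Hence it contains a rational class $x$. Then $x+g^*x$ is a rational K\"ahler class, and $S$ is projective by Kodaira's embedding theorem. So is $\overline S$, by Castelnuovo's contraction theorem. If $\rho(\overline S)$ were $1$, the ample generator $h$ of ${\rm NS}\,(\overline S)$ would be fixed by every automorphism, and $c=\pi^*h$ would contradict Lemma (\ref{invariant}). Thus $\rho(\overline S)\ge2$. \qed

\section{A free automorphism arising from three involutions}

In this section we construct the pair $(X,g)$ to be deformed.

Let $X=\{F=0\}\subset(\PP^1)^3$, where $F$ is a general form of degree $(2,2,2)$. It is smooth by Bertini's theorem, and is a K3 surface by adjunction and the Lefschetz hyperplane theorem. Let $p_i:X\to\PP^1\times\PP^1$ forget the $i$-th coordinate. As a binary quadratic form in that coordinate, $F$ has three coefficients. These are general forms of degree $(2,2)$ on $\PP^1\times\PP^1$, so they have no common zero. Hence $p_i$ is a finite double cover. Let $s_i$ be its covering involution, which exchanges the two roots, and put
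$$g:=s_3\circ s_2\circ s_1 .$$

\begin{lemma}\label{free}
The automorphism $g$ is free.
\end{lemma}

\begin{proof}
Suppose $g(P)=P$. Each $s_i$ changes only the $i$-th coordinate. Comparing first coordinates gives $s_1(P)=P$. The second coordinates then give $s_2(P)=P$, and finally $s_3(P)=P$. So each coordinate of $P$ is a double root of $F$ in that variable. In affine coordinates around $P$, all three partial derivatives of $F$ thus vanish at $P$. This contradicts the smoothness of $X$.
\end{proof}

\begin{lemma}\label{action}
There is a $g^*$-invariant orthogonal decomposition $H^2(X,\Q)=V\oplus W$ such that:

(1) $\dim W=2$, and $g^*\vert W$ has eigenvalues $9\pm4\sqrt5$.

(2) $g^*\vert V=-1$, and $H^{2,0}(X)\subset V_\C$.
\end{lemma}

\begin{proof}
Let $h_i$ be the class of a fiber of the $i$-th projection $X\to\PP^1$. Then $(h_i.h_i)=0$, and $(h_i.h_j)=2$ for $i\ne j$. So the $h_i$ form a basis of a nondegenerate subspace $L$, and $H^2(X,\Q)=L\oplus L^\perp$. For $\{i,j,k\}=\{1,2,3\}$ and $x\in H^2(X,\Q)$, the projection formula for the double cover $p_i$ gives
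$$x+s_i^*x=p_i^*p_{i*}x=(x.h_k)h_j+(x.h_j)h_k .$$
Thus $s_i^*$ is $-1$ on $L^\perp$, fixes $h_j$ and $h_k$, and sends $h_i$ to $-h_i+2h_j+2h_k$. Therefore $g^*=s_1^*s_2^*s_3^*$ is $-1$ on $L^\perp$, and on $L$ it has the matrix
\begin{equation}\label{matrix}
\left(\begin{array}{rrr}
-1&-2&-6\\ 2&3&10\\ 2&6&15
\end{array}\right),
\end{equation}
with characteristic polynomial $(T+1)(T^2-18T+1)$.

Let $V$ and $W$ be the kernels of $g^*+1$ and $(g^*)^2-18g^*+1$ on $H^2(X,\Q)$. They are complementary, and $\dim W=2$. They are orthogonal, because $g^*$ is an isometry and $-(9\pm4\sqrt5)\neq1$. Finally $H^{2,0}(X)\subset L^\perp_\C\subset V_\C$.
\end{proof}

\section{Deformation to K3 surfaces of Picard number two}

Here we prove Theorem (\ref{main}) (2), in the following more precise form.

\begin{theorem}\label{existence}
The pair $(X,g)$ of Section 3 lies in an $18$-dimensional family $(X_t,g_t)_{t\in B}$ of projective K3 surfaces with free automorphisms of positive entropy. For $t$ in a dense subset of $B$, one has $\rho(X_t)=2$.
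\end{theorem}

We first recall the local deformation theory of a K3 surface. Let ${\mathcal Q}$ be the quadric $(x.x)=0$ in the space $\PP(H^2(X,\C))$ of lines, and let $o:=H^{2,0}(X)\in{\mathcal Q}$. The local Torelli theorem identifies the base of the Kuranishi family of $X$ with a small contractible open neighborhood $U$ of $o$ in ${\mathcal Q}$ (\cite{Hu}, Chapter 6, Section 2). Explicitly, there is a smooth proper family $f:{\mathcal X}\to U$ of K\"ahler K3 surfaces $X_t$, with $X_o=X$, which has two properties.

\begin{itemize}
\item[(a)] When $H^2(X_t,\Z)$ is identified with $H^2(X,\Z)$ by parallel transport, the line $H^{2,0}(X_t)$ is $t$.
\item[(b)] Let ${\mathcal Y}\to Z$ be a smooth proper family and $\varphi:Y_z\to X$ an isomorphism from one of its fibers. Then, over a neighborhood of $z$, the map $\varphi$ extends to a holomorphic map to ${\mathcal X}$ which sends each fiber isomorphically onto a fiber.
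\end{itemize}

\begin{proof}[Proof of Theorem (\ref{existence})]
Apply (b) to the family $f$ itself and to $\varphi=g$. We obtain a connected open neighborhood $U'\subset U$ of $o$ and an extension $G:f^{-1}(U')\to{\mathcal X}$ of $g$, which restricts to isomorphisms
$$g_t:X_t\longrightarrow X_{\gamma(t)}\qquad(t\in U').$$
By continuity, $g_t^*=g^*$ on $H^2(X,\Z)$. Since $g_t^*$ respects holomorphic $2$-forms, (a) gives $g^*(\gamma(t))=t$. The fixed point set of $G$ is closed, and it misses $X_o$ by Lemma (\ref{free}). As $f$ is proper, we may shrink $U'$ so that $G$ has no fixed point.

Put $B:=U'\cap\PP(V_\C)$. By Lemma (\ref{action}) (2), $B$ contains $o$, and $g^*$ fixes every point of $B$. So $\gamma(t)=t$ for $t\in B$, and $g_t$ is a free automorphism of $X_t$. It has positive entropy by Lemma (\ref{action}) (1). By Theorem (\ref{main}) (1), $X_t$ is projective and $\rho(X_t)\ge2$.

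It remains to bound $\rho(X_t)$ from above. Since $V$ is nondegenerate of dimension $22-2=20$, the set $B$ is open in a smooth quadric of dimension $18$ in $\PP(V_\C)$. This quadric is irreducible and spans $\PP(V_\C)$. So for each rational class $x\notin V^\perp=W$, the condition $(x.t)=0$ defines a closed nowhere dense subset of $B$. By Baire's theorem, the points $t$ outside these countably many subsets are dense in $B$. Divisor classes on $X_t$ are orthogonal to $H^{2,0}(X_t)=t$. Hence for such $t$ we have ${\rm NS}\,(X_t)\subset W$, and $\rho(X_t)\le2$.
\end{proof}

\begin{remark}\label{lattice}
Oguiso's lattice and isometry can be read off from the construction. Put $e_1:=h_1+h_2$ and $e_2:=h_3-h_1$. By (\ref{matrix}), these classes form a basis of $W$, and
$$((e_i.e_j))=\left(\begin{array}{rr}4&2\\2&-4\end{array}\right),\qquad
g^*\vert W=\left(\begin{array}{rr}5&8\\8&13\end{array}\right).$$
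The discriminant is $-20$, so a larger integral lattice in $W$ would contain $e_1/2$, $e_2/2$ or $(e_1+e_2)/2$. All three have odd square, while $H^2(X,\Z)$ is even. Hence ${\rm NS}\,(X_t)=\Z e_1\oplus\Z e_2$ whenever $t\in B$ and $\rho(X_t)=2$. This agrees with the uniqueness theorem of Hashimoto, Keum and Lee (\cite{HKL}, Theorem 5.3). Our argument is local, so it does not address the further statement of \cite{Og}, Theorem (4.1), that {\it every} K3 surface with this lattice carries such an automorphism.
\end{remark}

\end{document}
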